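\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\bc{\mathbb C}
\def\bd{\mathbb D}
\def\bp{\mathbb P}
\def\bz{\mathbb Z}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\e{\varepsilon}
\def\lb{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\pa{\partial}
\def\ddc{dd^c}
\def\bsh{\setminus}
\def\Exc{\mathrm{Exc}}
\def\Kob{\mathrm{Kob}}
\def\dist{\mathrm{dist}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Bloch Principle beyond Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent{\scriptsize We prove Bloch's principle, quantitatively and with the exact exceptional set, for projective varieties of any dimension whose discs obey a Schottky inequality off that set and a further set of dimension at most two. With a boundary, the principle fails on canonical models of every dimension $\geq 3$.}

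\subsection*{Introduction}

Bloch's principle predicts that large holomorphic discs occur only where entire curves do. For a projective variety $X$ and a Zariski closed subset $Z$, McQuillan \cite{icm}, \cite{mcq} made this precise as the conjectural equivalence of two properties.

\smallskip
\noindent{\bf Infinito} {\it Every entire curve, that is, every non-constant holomorphic map $\bc\to X$, has its image in $Z$.}

\smallskip
\noindent{\bf In finito} {\it If discs $f_j:\bd\to X$ do not tend to $Z$ uniformly on compact sets, then a subsequence converges to a disc with bubbles.}

\smallskip
The prototype is the theorem of Bloch \cite{B} and Cartan \cite{cart} on complements of hyperplanes, and the case $Z=\emptyset$ is Brody's theorem \cite{brody}. Using Duval's refinement \cite{duval} of Brody's lemma, McQuillan \cite{mcq} proved the equivalence for surfaces, and more generally for canonical models of quasi-projective surfaces. Yamanoi \cite{yam} proved a form of the principle for subvarieties of semi-abelian varieties. More recently Guo, Hou and Xie \cite[Theorem 1.1]{ghx} showed that a smooth projective surface of general type has finitely many rational and elliptic curves, and that these contain all its entire curves.

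In higher dimension there are two separate problems. One is to control the discs through a general point. The other is that such control comes with an exceptional set of its own, for example a base locus, which may be much larger than $Z$. For entire curves one would restrict to this set and use induction. Discs, however, are only close to it, and they can leave it, for instance along rational bubbles. We solve the second problem when the excess has dimension at most two, which for a threefold is no restriction.

The control we use is modelled on Schottky's theorem. Let $T_f$ be the Nevanlinna characteristic, and let $A\subset X$ be Zariski closed.

\smallskip
\noindent{\bf Schottky inequality modulo $A$} {\it For each $r<1$ there is a constant $C$ such that every disc $f:\bd\to X$ satisfies}
$$T_f(r)\leq C\Bigl(1+\log^+\frac{1}{\dist(f(0),A)}\Bigr).$$

\noindent{\bf Main Theorem} (\ref{cor:bloch}) {\it Let $X$ be a projective variety of any dimension, with any singularities, and let $Z\subset X$ be Zariski closed. Suppose that the Schottky inequality holds modulo $Z\cup W$ for some Zariski closed $W$ of dimension at most $2$. Then the following are equivalent:

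(a) infinito holds for $Z$;

(b) in finito holds for $Z$;

(c) the Schottky inequality holds modulo $Z$.}

\smallskip
For a surface we may take $W=X$, so the hypothesis is empty. We thus recover the projective case of \cite{mcq}, with the stronger conclusion (c). For a threefold the theorem says that a Schottky inequality modulo {\it any} proper closed subset implies the Bloch principle. There is also a form with no hypothesis, \ref{thm:locus}. On every projective variety there is a smallest closed set modulo which the inequality holds, and entire curves are Zariski dense in each of its components of dimension at most two.

In \ref{cor:examples} we verify the hypothesis for manifolds whose cotangent bundle is ample modulo a set of dimension at most two. We also verify it for a class of threefolds which includes all generically finite covers of the product of a surface and a curve of general type. On these varieties the Kobayashi metric degenerates exactly over the rational curves, the elliptic curves and the surfaces not of general type, and it does so at most polynomially.

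The full projective conjecture is not settled here. We do not prove a Schottky inequality for every threefold of general type, and the theorem gives no information about Calabi--Yau threefolds. For quasi-projective varieties, on the other hand, the theorem of \cite{mcq} does not extend at all. In \ref{prop:boundary} we give, in each dimension $\geq3$, a smooth pair $(X,B)$ with $K_X+B$ ample which satisfies infinito but not in finito.

As to the proof, let $W\subset X$ be a surface of general type modulo which the inequality holds. Let $p$ be the Green potential of the area of a disc $f$, and let $\ell$ be the logarithmic proximity to a suitable hyperplane section. Wherever $\ell\circ f$ is small compared with $p$, the disc is close enough to $W$ to be retracted onto it. This gives a disc with holes in $W$, and nothing is known about $f$ inside the holes. Each hole costs $1$ in the Gauss--Bonnet formula. But the flux of proximity into a hole is positive, and is an integer up to an error controlled by area, so it pays for the hole. Adjunction then leaves the canonical degree, and we obtain the following.

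\smallskip
\noindent{\bf Main Lemma} (\ref{lem:main}) {\it The characteristic of a disc in $X$ is bounded linearly by $\ell(f(0))$, the part of the characteristic carried by a fixed compact set $\{\ell\leq M\}$, and the cube root of the area.}

\smallskip
The use of adjunction along the Euler fields of a normal crossing divisor comes from the Main Lemma of \cite{mcq}. Counting holes is in the spirit of Ahlfors \cite{ahl}. Extending an estimate from a subvariety to a pinched neighbourhood and truncating it there is analogous to the argument of Collins and Tosatti \cite{ct}. In the last step Duval's theorem is replaced by Brody's reparametrisation, with the centre kept off an analytic set; a weighted version of this device appears in \cite{twoplane}.

\section{Nevanlinna theory}

\subsection{Schottky inequalities}

Write $\bd(r)=\{|z|<r\}$ and $\bd=\bd(1)$. The symbols $\nabla$, $\Delta$, $dA$ denote the Euclidean gradient, Laplacian and area, and $\ddc u=\frac1{4\pi}\Delta u\,dA$. We write $a\lesssim b$ for $a\leq Cb$ with $C$ independent of the disc under study, and $a\asymp b$ if also $b\lesssim a$.

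Let $X\subset\bp^n$ be a projective variety and $\om$ the Fubini--Study form. For $f:\bd\to X$ put
$$A_f(r)=\int_{\bd(r)}f^*\om,\qquad T_f(r)=\int_{\bd(r)}\log\frac{r^2}{|z|^2}\,f^*\om,$$
so that $rT_f'(r)=2A_f(r)$. By Gromov's theorem (see \cite[\S1.3]{mcq}), a sequence of discs has a subsequence converging to a disc with bubbles exactly when it has one whose areas are bounded on each compact subset of $\bd$.

\begin{fact}\label{fact:lift}
Let $r<1$ and $T=T_f(r)$. On $\overline{\bd(r)}$ the map $f$ has a holomorphic lift $\mathbf f$ to $\bc^{n+1}\bsh0$ such that
$$|\mathbf f(0)|=1,\qquad |\mathbf f(z)-\mathbf f(0)|\leq 2e^{T/2}|z|/r,$$
and such that $p=T-\log|\mathbf f|^2$ is the Green potential of $f^*\om$. That is, $\ddc p=-f^*\om$, and $p=0$ on $|z|=r$.
\end{fact}
\begin{proof}
Multiply any lift by a unit so that its norm is $1$ at the origin and constant on the circle. By Jensen's formula the constant is $e^{T/2}$. Now apply the Schwarz lemma.
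\end{proof}

\begin{defn}
For $A\subset X$ Zariski closed put $\lb_A=1+\log^+(1/\dist(\cdot,A))$, with $\lb_\emptyset=1$. We write $(S_A)$ for the Schottky inequality modulo $A$, namely $T_f(r)\leq C(r)\lb_A(f(0))$ for all $f$ and all $r<1$. The Zariski closure of the union of the entire curves is denoted $\Exc(X)$.
\end{defn}

Property $(S_A)$ does not depend on the embedding, and $(S_X)$ is vacuous. By \cite{brody}, $(S_\emptyset)$ holds if $X$ has no entire curves. If $X_1$ and $X_2$ satisfy $(S_{A_1})$ and $(S_{A_2})$, their product satisfies the inequality modulo $(A_1\times X_2)\cup(X_1\times A_2)$.

\begin{fact}\label{fact:basic}
(a) Assume $(S_A)$ and let $r\leq r_1<1$. The potential $p$ of \ref{fact:lift} satisfies $p(z)\leq C(r_1)\lb_A(f(z))$ on $\bd(r)$.

(b) $(S_Z)$ implies in finito for $Z$, which implies infinito for $Z$.

(c) There is a smallest Zariski closed set $\Sigma(X)$ modulo which the Schottky inequality holds. It contains $\Exc(X)$.
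\end{fact}
\begin{proof}
(a) An automorphism of $\bd$ sending $0$ to $z$ maps $\bd(2r_1/(1+r_1^2))$ onto a disc containing $\bd(r)$, and Green functions increase with the domain.

(b) Suppose that $f_j(z_j)$ stays away from $Z$, with the $z_j$ in a compact subset of $\bd$. The Green function of $\bd(r)$ has a positive lower bound on compact sets, so (a) bounds the areas of the $f_j$ locally. For the second implication, let $h$ be an entire curve with $h(0)\notin Z$. The discs $h(e^{jz}-1)$ have a fixed centre, and their areas on $\bd(1/2)$ tend to infinity.

(c) By \L ojasiewicz's inequality, $\min(\lb_A,\lb_{A'})\lesssim\lb_{A\cap A'}$. So $(S_A)$ and $(S_{A'})$ imply $(S_{A\cap A'})$, and we conclude by Noetherianity and (b).
\end{proof}

\subsection{Calculus in the disc}

Fix a smooth radial superharmonic function $\vp$ on $\overline\bd$ which decreases strictly with $|z|$ and equals $\log|z|^{-2}$ for $|z|\geq1/2$. Then $\vp\leq\log|z|^{-2}$, and $\nu=-\ddc\vp$ is a probability measure on $\overline{\bd(1/2)}$. If $U\subset\bd$ is smoothly bounded and $u=0$ on $\pa U$, Green's formula reads
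\begin{equation}\label{eq:green}
\int_{\pa U}\vp\,d^cu=\int_U\vp\,\ddc u+\int_U u\,d\nu.
\end{equation}

\begin{fact}\label{fact:trunc}
Let $u$ be smooth on an open set $\Om\subset\bd$, with $\{u\geq0\}$ compact. If $U$ is a union of components of $\{u>0\}$, then
$$\int_U u\,d\nu\leq-\int_U\vp\,\ddc u.$$
\end{fact}
\begin{proof}
For a regular value $c>0$, apply \eqref{eq:green} to $u-c$ on $U\cap\{u>c\}$. The boundary term is non-positive. Let $c\to0$.
\end{proof}

\begin{fact}\label{fact:turn}
Let $\gamma\subset\bd$ be a smooth oriented Jordan curve with signed curvature $k$, and put $m_\gamma=\min_\gamma\vp$. Then
$$\Bigl|\int_\gamma(\vp-m_\gamma)\,k\,ds\Bigr|\leq3\pi\int_\gamma|d\vp|.$$
\end{fact}
\begin{proof}
For almost every $c>m_\gamma$, the set $\gamma\cap\{\vp>c\}$ consists of finitely many simple arcs in a round disc, with their ends on its boundary. Close each one with an arc of that circle. The theorem of turning tangents gives $|\int k\,ds|\leq6\pi$ on each arc. Now integrate over $c$, noting that the number of endpoints has integral $\int_\gamma|d\vp|$.
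\end{proof}

\begin{fact}\label{fact:almost}
Let $L$ be a Hermitian holomorphic line bundle on an open subset of $\bc$, and $v$ a smooth nowhere zero section of $L^{\oplus N}$. Put $b=\langle v_{\bar z},v\rangle/|v|^2$. Then
$$\ddc\log|v|^2\geq-c_1(L)+\frac1\pi\Bigl(2\,\mathrm{Re}\,b_z-\frac{|v_{\bar z}|^2}{|v|^2}\Bigr)dA.$$
\end{fact}
\begin{proof}
A local holomorphic frame reduces us to the trivial metric. With $a=\langle v_z,v\rangle/|v|^2$ we have $(\log|v|^2)_z=a+\bar b$, and
$$a_{\bar z}-b_z=\Bigl(\frac{|v_z|^2}{|v|^2}-|a|^2\Bigr)-\Bigl(\frac{|v_{\bar z}|^2}{|v|^2}-|b|^2\Bigr)\geq-\frac{|v_{\bar z}|^2}{|v|^2}.\qedhere$$
\end{proof}

\subsection{A tautological inequality with holes}\label{SS:holes}

Let $\Om\subset\bd$ be an open set containing $\overline{\bd(1/2)}$. Let $F$ be a smooth real function on $\Om$ such that $\{F\leq0\}$ is compact and $F<-1$ on $\overline{\bd(1/2)}$. For $-1<\tau<0$ let $U_\tau$ be the component of $\{F<\tau\}$ containing $0$. If $\tau$ is a regular value, $\pa U_\tau$ consists of one outer Jordan curve and a finite set $\Gamma_\tau$ of inner ones, which bound the {\it holes} of $U_\tau$. Fix a smooth $\beta\geq0$ of integral $1$, compactly supported in $(-1,0)$, and put
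$$\chi=\int\beta(\tau)\,1_{U_\tau}\,d\tau.$$

\begin{lem}\label{lem:holes}
The function $\chi$ is Lipschitz, is supported in $\{F\leq0\}$, and satisfies $|\nabla\chi|\lesssim|\nabla F|$ almost everywhere. Let $\psi\geq\log(1+|\nabla F|^2)$ be smooth on $\Om$, and put $\rho=\psi-\log|\nabla F|^2\in[0,\infty]$. Then
\begin{multline*}
\int\vp\chi\,\ddc\psi\leq\int\beta(\tau)\sum_{\gamma\in\Gamma_\tau}m_\gamma\,d\tau\\
+C\int_{F\leq0}\Bigl(\vp(1+\rho)\bigl(|\Delta F|+|\nabla F|^2\bigr)+(1+\psi+\rho)|\nabla F|\Bigr)dA.
\end{multline*}
Here $0\cdot\infty=0$, and $C$ depends only on $\vp$ and $\beta$.
\end{lem}
\begin{proof}
Let $F^*(z)$ be the infimum, over paths in $\Om$ from $0$ to $z$, of the maximum of $F$ on the path. Then $\chi=B(F^*)$, where $B(t)=\int_t^\infty\beta$. Clearly $F^*\geq F$. Prolonging paths by short segments shows two things. Where $F^*$ is finite it is locally Lipschitz, with $|\nabla F^*|\leq|\nabla F|$. Where $F^*>F$ it is locally constant. This gives the first assertion.

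It also shows that at each point $\chi$ is either locally constant or touched from above by the smooth function $B(F)$. By the Blaschke--Privalov criterion for superharmonicity, we have in the sense of distributions
\begin{equation}\label{eq:super}
\Delta\chi\leq|\Delta B(F)|\lesssim\bigl(|\Delta F|+|\nabla F|^2\bigr)1_{F\leq0}.
\end{equation}

For $0<\delta<1$ write $\psi=h_\delta+\rho_\delta$ with $h_\delta=\log(\delta+|\nabla F|^2)$, so that $0\leq\rho_\delta\leq\rho$. Integration by parts gives
$$\int\vp\chi\Delta\psi=\int\psi\chi\Delta\vp+\int(\psi+\rho_\delta)\nabla\vp\cdot\nabla\chi+\langle\Delta\chi,\vp\rho_\delta\rangle-\int\vp\nabla\chi\cdot\nabla h_\delta.$$
The first term is non-positive. The second and third are bounded by the stated error, using \eqref{eq:super}.

The last term is $\int\beta(\tau)\int_{\pa U_\tau}\vp\,\pa_{\mathbf n}h_\delta\,ds\,d\tau$, where $\mathbf n=\nabla F/|\nabla F|$. With $k=\mathrm{div}\,\mathbf n$ the curvature of the level curve,
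$$\pa_{\mathbf n}h_\delta=\frac{2|\nabla F|^2}{\delta+|\nabla F|^2}\Bigl(\frac{\Delta F}{|\nabla F|}-k\Bigr).$$
This is dominated by a multiple of $|\mathrm{Hess}\,F|/|\nabla F|$, which is integrable for $ds\,d\tau$ by the coarea formula. So we may let $\delta\to0$. The term in $\Delta F$ contributes at most $C\int_{F\leq0}\vp|\Delta F|$. The integral of $k$ is $2\pi$ on the outer curve and $-2\pi$ on each inner one. Hence \ref{fact:turn} gives
$$-2\int_{\pa U_\tau}\vp k\,ds\leq4\pi\sum_{\gamma\in\Gamma_\tau}m_\gamma+C\,\mathrm{length}(\pa U_\tau).$$
The lengths have integral at most $\int_{F\leq0}|\nabla F|$. Divide by $4\pi$.
\end{proof}

\section{Surfaces in a projective variety}

\subsection{Models and neighbourhoods}\label{SS:setup}

Until the end of the proof of \ref{prop:remove} we assume the following.
\begin{quote}
$W\subset X$ is an irreducible surface of general type. The set $A\subset X$ is Zariski closed and contains $\Exc(X)$ but not $W$. Property $(S_{W\cup A})$ holds.
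\end{quote}

Take a resolution $Y_0\to W$. Let $K_0$ be the pull-back of the canonical divisor of its minimal model; it is big and semi-ample. By Kodaira's lemma, suitable multiples of $K_0$ and of the pull-back of $\cO(1)$ are each the sum of one fixed ample divisor and an effective divisor. Choose a hypersurface $H\not\supset W$ which contains $A$, the images of these two effective divisors, the image of $K_{Y_0}-K_0$, and the locus over which $Y_0\to W$ is not an isomorphism.

After a Veronese embedding, $H$ is the hyperplane at infinity of $\bc^n\subset\bp^n$. On $\bc^n$ put
$$\ell(x)=2+\log(1+|x|^2).$$
This function is $1$-Lipschitz, and $\ddc\ell=\om$.

Blowing up points of $Y_0$ over $H$ gives $\pi:Y\to W$ such that $D=\pi^{-1}(H)_{\mathrm{red}}=\sum D_i$ has simple normal crossings. We identify $Y\bsh D$ with $W\bsh H$. By construction
\begin{equation}\label{eq:adj}
K_Y+D=K_0+\sum a_iD_i,\qquad a_i\in\bz_{>0}.
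\end{equation}
Metrise $K_0$ with curvature $\theta\geq0$. Metrise $\cO(D_i)$ so that its canonical section $s_i$ has $\lb_i:=-\log|s_i|^2\geq2$, and put
$$\lb=\sum a_i\lb_i.$$
On $Y\bsh D$ we have $\lb\asymp\ell$, and \eqref{eq:adj} gives $K_Y+D$ a smooth metric with curvature $\theta+\ddc\lb$.

The two Kodaira decompositions persist on $Y$, with effective parts supported on $D$. So there are a K\"ahler form $\om_Y$, an integer $q>0$, and smooth functions $u_1,u_2$ on $Y\bsh D$ with
\begin{equation}\label{eq:kodaira}
0\leq u_j\lesssim\lb,\qquad\ddc u_1=q\pi^*\om-\om_Y,\qquad\ddc u_2=q\theta-\om_Y.
\end{equation}

\begin{fact}\label{fact:horn}
There is an open set $\cV\subset\bc^n$ containing $W\bsh H$ with the following properties.

(a) On a neighbourhood of $\overline\cV$ in $\bc^n$ there is a holomorphic decomposition $x=w(x)+y(x)$ with $w(x)\in W\bsh H$ and $|y(x)|\leq1$.

(b) $\lb_{W\cup A}\lesssim\ell$ on $X\bsh(H\cup\cV)$.
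\end{fact}
\begin{proof}
The variety $W\bsh H$ is smooth and affine, so its tangent bundle has an algebraic complement $N$ in the trivial bundle. The map $N\to\bc^n$, $(w,y)\mapsto w+y$, is \'etale along the zero section and injective on it. Hence for each $R\geq1$ it is injective and \'etale on $\{|w|\leq R+3,\ |y|<\delta\}$ for some $\delta\in(0,1]$. The supremum of such $\delta$ is a positive non-increasing semi-algebraic function of $R$, so it is at least $cR^{-k}$ for some $c\in(0,1]$ and $k>0$. The map is therefore biholomorphic from $\{|y|<c(1+|w|)^{-k}\}$ onto its image.

Let $\cV$ be the image of the same set with $c/2$ in place of $c$. This gives (a). Since $\cV$ is a semi-algebraic neighbourhood of $W\bsh H$, \L ojasiewicz's inequality bounds $\dist(x,W\cup H)$ below by a constant times a power of $(1+|x|)^{-1}$ for $x\notin\cV$. As $A\subset H$, this gives (b).
\end{proof}

\subsection{Proof of the principle}

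Let $T_f^M(r)$ be the part of the integral $T_f(r)$ carried by $\{\ell\circ f\leq M\}$.

\begin{lem}\label{lem:main}
For every $r_1<1$ there are constants $C,M$ such that every $f:\bd\to X$ with $f(0)\notin H$ satisfies
$$T_f(r)\leq C\bigl(\ell(f(0))+T_f^M(r)+A_f(r)^{1/3}\bigr),\qquad r\leq r_1.$$
\end{lem}

\begin{proof}
Put $T=T_f(r)$, $T^M=T_f^M(r)$, $A_0=A_f(r)$ and $\ell_0=\ell(f(0))$. Implied constants may depend on $r_1$, but not on $M$ unless this is indicated. We may suppose that $\ell_0\leq c_0T$ for a small constant $c_0\leq1$, fixed in Step 2. In particular $T\geq2/c_0$.

\smallskip
\noindent{\it Step 1: normalisation at the origin.}
Replace $f$ by $z\mapsto f(rz^m)$, where $m=\lceil2T\rceil+2$, and work on $\overline\bd$. This preserves $T$, $T^M$ and $\ell_0$, while the area becomes $mA_0$. The lift and the Green potential $p$ of \ref{fact:lift} are simply composed with $rz^m$. So $p\lesssim\lb_{W\cup A}\circ f$ still holds, by \ref{fact:basic}(a).

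The homogeneous coordinate $\mathbf f_0$ defining $H$ has $|\mathbf f_0(0)|^2=e^{2-\ell_0}$. On $\overline{\bd(1/2)}$ we now have
$$|\mathbf f-\mathbf f(0)|\leq2^{1-m}e^{T/2}\leq|\mathbf f_0(0)|/2.$$
Consequently
\begin{equation}\label{eq:origin}
\ell\circ f\leq\ell_0+3\quad\text{and}\quad|p-T|\leq2\qquad\text{on }\overline{\bd(1/2)}.
\end{equation}
By \eqref{eq:green},
\begin{equation}\label{eq:mass}
\int_\bd\vp\,f^*\om=\int p\,d\nu\leq T+2.
\end{equation}

\noindent{\it Step 2: the part of the disc near $W$.}
By \ref{fact:horn}(b) there is a constant $\e_0\in(0,1)$ such that $f$ maps
$$\Om=\{z\in\bd:\ \ell(f(z))<\e_0p(z)\}$$
into $\cV$. On $\Om$ write $f=w+y$, and put $g=(w,y):\Om\to(Y\bsh D)\times\bc^n$. Functions and forms on $Y$ are pulled back by $w$ without change of notation. Thus $\lb\asymp\ell(f)\lesssim p$ on $\Om$.

Let $\cT=T_Y(-\log D)$. Let $|w'|$ be the norm for $\om_Y$, put $|g'|^2=|w'|^2+|y'|^2$, and define $|g'|_{\log}$ in the same way from a smooth metric on $\cT$. Then
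$$|f'|\lesssim|g'|,\qquad|g'|_{\log}\asymp|g'|+\sum_i|\nabla\lb_i|.$$
The first inequality holds because the translations by $|y|\leq1$ form a compact family of automorphisms of $\bp^n$.

For a large constant $b$ define on $\Om$
\begin{align*}
\kappa_1&=\ell(f)+b\bigl(u_1+q(1+\ell(f)-\ell(w))\bigr)+1-|y|^2+\lb^{3/4}+\sum_i(\lb+\lb_i)^{3/4},\\
\kappa_2&=bu_2+2\ell(w)-\ell(f)+2.
\end{align*}
Both satisfy $\ell(f)\leq\kappa_j\lesssim\ell(f)$. We have $\ddc h^{3/4}=\frac34h^{-1/4}\ddc h-\frac3{16}h^{-5/4}dh\wedge d^ch$. Together with \eqref{eq:kodaira}, this gives, for $b$ large and some $c>0$,
\begin{align*}
\ddc\kappa_1&\leq Cf^*\om-c\bigl(|g'|^2+\lb^{-5/4}|g'|_{\log}^2\bigr)dA,\\
\ddc\kappa_2&\leq C\theta-f^*\om.
\end{align*}
For $\e\leq\e_0/2$ the sets $\{\kappa_j\leq\e p\}$ are compact in $\Om$. Put $\Om_1=\{\kappa_1<\e_0p/2\}$. Applying \ref{fact:trunc} to $\e_0p/2-\kappa_1$ and using \eqref{eq:mass}, we obtain
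\begin{equation}\label{eq:apriori}
\int_{\Om_1}\vp\bigl(|g'|^2+\lb^{-5/4}|g'|_{\log}^2\bigr)dA\lesssim T.
\end{equation}

We shall need to perturb $\lb$. Fix finitely many smooth real functions $h_k$ on $Y\times\bc^n$, one of them a non-zero constant, such that on $Y\times\{|y|\leq1\}$ their differentials span the cotangent space and $\sum|h_k|\leq1$. For a parameter $\mathbf a=(\mathbf a_k)$ in the unit ball put
$$\tilde\lb=\lb+\sum\mathbf a_kh_k(g),\qquad F=\log\frac{\tilde\lb}{\e_1p}.$$
Then $\lb/2\leq\tilde\lb\leq2\lb$. All estimates below are uniform in $\mathbf a$.

Choose the constant $\e_1>0$ so that $\{F\leq0\}\subset\{\kappa_1\leq\e_0p/3\}$. Then $\{F\leq0\}$ is a compact subset of $\Om_1$. Next choose $\e_2\in(0,\e_0/2]$ so that $\{\kappa_2<\e_2p\}\subset\{F<-1\}$. Finally, using \eqref{eq:origin}, choose $c_0$ so that $\overline{\bd(1/2)}$ lies in $\Om$ and in $\{\kappa_2<\e_2p\}$.

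We are now in the situation of \S\ref{SS:holes}, whose notation we adopt. On the component of $\{\kappa_2<\e_2p\}$ containing $0$ we have $\chi=1$. Apply \ref{fact:trunc} to $\e_2p-\kappa_2$ on this component. Since $\theta\geq0$, we get
\begin{equation}\label{eq:lower}
T\lesssim\ell_0+\int\vp\chi\,\theta.
\end{equation}
It remains to bound this canonical degree.

\smallskip
\noindent{\it Step 3: the size of the errors.}
Put
$$\mu=\frac{1+|g'|_{\log}}{\lb}+\frac{|\nabla p|}{p},\qquad
\cE=\int_{\Om_1}\Bigl(\vp\lb^{1/2}\mu^2+\vp\lb^{-1/2}|g'|^2+\vp^{-5/4}\Bigr)dA.$$
We claim that for every $M\geq2$,
\begin{equation}\label{eq:error}
\cE\lesssim M^{-1/4}T+C_MT^M+T^{1/2}+(TA_0)^{1/4}.
\end{equation}

First consider the terms $\vp\lb^{-3/2}|g'|_{\log}^2$ and $\vp\lb^{-1/2}|g'|^2$. Where $\ell(f)>M$, they contribute $O(M^{-1/4}T)$ by \eqref{eq:apriori}. Where $\ell(f)\leq M$, the map $f$ takes values in a compact subset of $\overline\cV$. There $|g'|_{\log}^2\leq C_M|f'|^2$, and the contribution is $O(C_MT^M)$. The term $\vp\lb^{-3/2}$ is bounded.

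Next, $-\ddc\sqrt{1+p}\geq\frac14(1+p)^{-3/2}dp\wedge d^cp$. Apply \eqref{eq:green} on $\bd$ to $\sqrt{1+p}-1$. As $\lb\lesssim p$ and $p>1$ on $\Om$, this gives
$$\int_\Om\vp\lb^{1/2}\frac{|\nabla p|^2}{p^2}\,dA\lesssim T^{1/2}.$$

Finally, the mean of $p$ on the circle $|z|=s$ is at most $mA_0\log s^{-2}$. Since $p>1$ on $\Om$, the proportion of this circle lying in $\Om$ is at most $\min(1,mA_0\log s^{-2})$. Hence
$$\int_\Om\vp^{-5/4}dA\lesssim1+\int_0^1\min(1,mA_0t)\,t^{-5/4}dt\lesssim1+(mA_0)^{1/4}.$$
This proves \eqref{eq:error}.

We also record the estimate
\begin{equation}\label{eq:cross}
\int_{\Om_1}\mu\bigl(\log\lb+\log(2+\mu)\bigr)dA\lesssim\cE.
\end{equation}
Indeed, with $x=\lb^{1/4}\mu$ the integrand is $\lesssim1+x^{10/9}$, while $x^{10/9}\leq\vp x^2+\vp^{-5/4}$ and $1\lesssim\vp^{-5/4}$.

\smallskip
\noindent{\it Step 4: adjunction.}
If $x$ is a local equation of $D_i$, the Euler field $x\,\pa/\pa x$ defines a canonical section of $\cT|_{D_i}$. Extend it to a smooth section $\xi_i$ of $\cT$. Choose finitely many smooth sections $e_j$ of $\det\cT$ with no common zero. Choose also finitely many smooth complex linear bundle maps $\alpha_k:\cT\oplus\bc^n\to\det\cT$ over $Y$ with no common kernel. Let $v$ be the vector whose components are the following sections of $w^*\det\cT$:
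$$\lb_i\,\xi_i\wedge w',\qquad\alpha_k(g'),\qquad e_j,\qquad\frac{p_z}{p}\,e_j.$$
Thus
\begin{equation}\label{eq:v}
1+|g'|_{\log}+\frac{|\nabla p|}{p}\lesssim|v|\lesssim\lb^2\mu.
\end{equation}

\begin{claim}\label{claim:v}
On $\Om$ we have $|v_{\bar z}|\lesssim\mu|v|$.
\end{claim}
\begin{proof}
Put $\sigma=|v|/\lb$. Cover $Y$ by finitely many relatively compact charts adapted to $D$, and differentiate sections in their logarithmic frames. We first show that
\begin{equation}\label{eq:sigma}
|w'|\lesssim\sigma,\qquad\lb_i|\nabla(\xi_i\circ w)|\lesssim\sigma,\qquad|\nabla\lb_i|\,|\xi_i\wedge w'|\lesssim\sigma|g'|_{\log}.
\end{equation}
Where $\lb$ is bounded this follows from \eqref{eq:v}.

Elsewhere, number the components so that $\lb_1$ is the largest of the $\lb_i$ at the given point. In the chart, $D_1=\{x_1=0\}$, and the only other possible component is $D_2=\{x_2=0\}$. Then $\lb_1\asymp\lb$, and $\lb^2|x_1|$ is bounded. Put $\eta=x_2'/x_2$ if $D_2$ is present, and $\eta=x_2'$ otherwise. The coefficient of $\xi_1\wedge w'$ is $\eta+O(|x_1||g'|_{\log})$, and $|\xi_1\wedge w'|\lesssim\sigma$ by the definition of $v$. Therefore
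$$|\eta|\lesssim\sigma,\qquad\lb_1|x_1'|\lesssim\lb|x_1||g'|_{\log}\lesssim\sigma.$$
If $D_2$ is present, we also have $\lb_2|x_2'|=\lb_2|x_2||\eta|\lesssim\sigma$. This gives the first estimate in \eqref{eq:sigma}.

If $D_i$ meets the chart, then $\xi_i-x_i\pa/\pa x_i$ is smooth and vanishes on $D_i$. So $|\nabla(\xi_i\circ w)|\lesssim|x_i||w'|+|x_i'|$. For the other $i$, the function $\lb_i$ is bounded. This gives the second estimate. For the third, use $|\xi_1\wedge w'|\lesssim\sigma$ when $i=1$, and $|\nabla\lb_i|\lesssim|\eta|+|w'|\lesssim\sigma$ when $i\neq1$.

Now $g'$ is holomorphic, and the $\alpha_k$ and $e_j$ depend only on $w$. So \eqref{eq:sigma} gives
$$|v_{\bar z}|\lesssim\sigma\Bigl(1+|g'|_{\log}+\frac{|\nabla p|}{p}\Bigr)+\frac{|\Delta p|}{p}+\frac{|\nabla p|^2}{p^2}.$$
Since $|\Delta p|/p\lesssim|g'|^2/\lb$, each term is $\lesssim\mu|v|$ by \eqref{eq:v}.
\end{proof}

Give $\det\cT$ the metric dual to that of $K_Y+D$, and put
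$$\psi=\log|v|^2+\tilde\lb-\lb+C_0.$$
We have $|\nabla F|\lesssim\mu\lesssim|v|$. So for a large constant $C_0$, $\psi\geq\log(1+|\nabla F|^2)$. Apply \ref{fact:almost} and \ref{claim:v}, multiply by $\vp\chi$, and integrate the divergence term by parts. As $|\nabla(\vp\chi)|\lesssim1+\vp\mu$, estimate \eqref{eq:cross} gives
\begin{equation}\label{eq:curv}
\int\vp\chi\,(\theta+\ddc\tilde\lb)\leq\int\vp\chi\,\ddc\psi+C\cE.
\end{equation}

We now bound the error in \ref{lem:holes}. The identity
$$\Delta F=\frac{\Delta\tilde\lb}{\tilde\lb}-\frac{\Delta p}{p}-\nabla F\cdot\nabla\log(\tilde\lb p)$$
shows that $|\Delta F|+|\nabla F|^2\lesssim|g'|^2/\lb+\mu|\nabla F|$. By \eqref{eq:v},
$$\psi\lesssim\log\lb+\log(2+\mu),\qquad\rho\leq C+2\log\frac{\lb^2\mu}{|\nabla F|}.$$
Since $|\nabla F|\lesssim\mu$, it follows that $(1+\rho)|\nabla F|\lesssim\mu\log\lb$. In view of \eqref{eq:cross}, all the errors are therefore $O(\cE)$, except possibly $\int_{\Om_1}\vp\rho|g'|^2\lb^{-1}dA$.

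This last term is the reason for the parameter $\mathbf a$. At a fixed point of $\Om$, the vector $\tilde\lb\nabla F=\nabla\tilde\lb-\tilde\lb\nabla p/p$ is affine in $\mathbf a$. Its linear coefficients are $\nabla(h_k\circ g)-h_k(g)\nabla p/p$. By the choice of the $h_k$, which include a constant, one of these has norm $\gtrsim|g'|$. The logarithm is locally integrable, so the mean over $\mathbf a$ of $\log^+\bigl(|g'|/(\lb|\nabla F|)\bigr)$ is bounded. Where $g'\neq0$ we have
$$\rho\leq C+6\log\lb+2\log^+\frac{\mu}{|g'|}+2\log^+\frac{|g'|}{\lb|\nabla F|}.$$
So the mean of $\rho|g'|^2/\lb$ is $\lesssim\lb^{-1/2}|g'|^2+\mu^2$. By Fubini we may fix $\mathbf a$ so that the remaining term is $O(\cE)$ too. Then \eqref{eq:curv} and \ref{lem:holes} give
\begin{equation}\label{eq:GB}
\int\vp\chi\,(\theta+\ddc\tilde\lb)\leq\int\beta(\tau)\sum_{\gamma\in\Gamma_\tau}m_\gamma\,d\tau+C\cE.
\end{equation}

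\noindent{\it Step 5: paying for the holes.}
Let $\tau\in(-1,0)$ be a regular value of $F$. Put $t=\e_1e^\tau$ and $u=\tilde\lb-tp$. On $\pa U_\tau$ we have $u=0$ and $d^cu=\frac1{4\pi}\tilde\lb|\nabla F|\,ds>0$.

Let $\gamma\in\Gamma_\tau$, oriented as part of $\pa U_\tau$, and let $Q_\gamma$ be the hole it bounds. The potential $p$ is defined throughout $Q_\gamma$, so Stokes' theorem gives
\begin{equation}\label{eq:J}
J_\gamma:=\int_\gamma d^c\tilde\lb=\int_\gamma d^cu+t\int_{Q_\gamma}f^*\om\ \geq\ \int_\gamma d^cu>0.
\end{equation}
Put
$$L_\gamma=\int_\gamma|g'|\,ds,\qquad I_\gamma=\int_\gamma\frac{|g'|^2}{\tilde\lb|\nabla F|}\,ds.$$
By Cauchy--Schwarz and \eqref{eq:J}, $L_\gamma^2\leq4\pi J_\gamma I_\gamma$.

Moreover $\dist(J_\gamma,\bz)\lesssim L_\gamma^2$. This needs proof only when $L_\gamma$ is small, and then $g(\gamma)$ lies in a chart. Because the $a_i$ are integers, in that chart $\tilde\lb$ is the sum of $-\log|s|^2$, with $s$ holomorphic, and a smooth function. The first summand contributes a winding number. The second contributes $O(L_\gamma^2)$, as does any smooth $1$-form on a short closed loop.

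So if $J_\gamma<1$, then $J_\gamma(1-J_\gamma)\leq\dist(J_\gamma,\bz)\lesssim J_\gamma I_\gamma$. In every case, therefore,
\begin{equation}\label{eq:pay}
1\leq J_\gamma+CI_\gamma.
\end{equation}

As $\vp$ is superharmonic, $\vp\geq m_\gamma$ on $Q_\gamma$. The holes are disjoint from each other and from $U_\tau$, and $U_\tau$ contains the support of $\nu$. Using \eqref{eq:J}, then \eqref{eq:green}, then \eqref{eq:mass}, we find
\begin{align*}
\sum_\gamma m_\gamma J_\gamma&\leq\int_{\pa U_\tau}\vp\,d^cu+t\sum_\gamma\int_{Q_\gamma}\vp f^*\om\\
&\leq\int_{U_\tau}\vp\,\ddc\tilde\lb+t\int_\bd\vp f^*\om+\int(\tilde\lb-tp)\,d\nu\\
&=\int_{U_\tau}\vp\,\ddc\tilde\lb+\int\tilde\lb\,d\nu.
\end{align*}
The last integral is $O(\ell_0)$ by \eqref{eq:origin}. By the coarea formula,
$$\int\beta(\tau)\sum_\gamma m_\gamma I_\gamma\,d\tau\lesssim\int_{\Om_1}\vp\frac{|g'|^2}{\lb}\,dA\lesssim\cE.$$
So \eqref{eq:pay} bounds the right side of \eqref{eq:GB} by $\int\vp\chi\,\ddc\tilde\lb+C(\ell_0+\cE)$. The terms in $\ddc\tilde\lb$ cancel, leaving
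$$\int\vp\chi\,\theta\lesssim\ell_0+\cE.$$
Together with \eqref{eq:lower} and \eqref{eq:error}, this gives
$$T\lesssim\ell_0+M^{-1/4}T+C_MT^M+T^{1/2}+(TA_0)^{1/4}.$$
Take $M$ large enough to absorb the second term. Young's inequality, applied to the last two terms, completes the proof.
\end{proof}

\begin{prop}\label{prop:remove}
Under the assumptions of \S\ref{SS:setup}, $(S_{X\cap H})$ holds. In particular $W\not\subset\Sigma(X)$.
\end{prop}
\begin{proof}
Let $r_0<r_1<1$, and take $C,M$ from \ref{lem:main}. Suppose first that $|f'|\leq b$ on $\bd(r_1)\cap\{\ell\circ f\leq M\}$. Then $T_f^M\lesssim b^2$, and so
$$T_f\leq C'\ell(f(0))+C(T_f')^{1/3}\quad\text{on }[r_0,r_1],$$
where $C'$ depends on $b$. If $T_f(r_0)>2C'\ell(f(0))$, then $T_f'\geq(T_f/2C)^3$ on this interval. Integrating gives $T_f(r_0)^{-2}\geq2(r_1-r_0)/(2C)^3$. In either case
\begin{equation}\label{eq:cond}
T_f(r_0)\leq C(r_0,r_1,b)\,\ell(f(0)).
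\end{equation}

Next let $K\subset X\bsh H$ be compact. We show that $|f'(0)|$ is bounded among the discs with $f(0)\in K$. We may enlarge $K$ to contain $X\cap\{\ell\leq M\}$, for the $M$ belonging to $r_1=3/4$. If the assertion fails, there are discs $f_j$, defined near $\overline\bd$, with $f_j(0)\in K$ and $|f_j'(0)|\to\infty$. Let $z_j$ maximise $(1-|z|)|f_j'(z)|$ on the compact set $\overline\bd\cap f_j^{-1}(K)$, and put
$$h_j(\zeta)=f_j\bigl(z_j+\zeta/|f_j'(z_j)|\bigr),\qquad|\zeta|<\tfrac12(1-|z_j|)|f_j'(z_j)|.$$
The radii tend to infinity, $h_j(0)\in K$, $|h_j'(0)|=1$, and $|h_j'|\leq2$ on $h_j^{-1}(K)$.

For fixed $R$, apply \eqref{eq:cond} to $h_j(2Rz)$ with $r_0=1/2$ and $r_1=3/4$. This bounds $T_{h_j}(R)$. By \ref{fact:lift} and Montel's theorem, a subsequence of the lifts converges on each $\bd(R)$ to a vector function which is non-zero at $0$. These limits define a holomorphic map $h:\bc\to X$, and $h_j\to h$ uniformly near $0$. Thus $|h'(0)|=1$ and $h(0)\in K$. This contradicts $\Exc(X)\subset H$.

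By recentring, every disc now satisfies the assumption made for \eqref{eq:cond}, with $b$ depending only on $r_1$. Finally $\ell\lesssim\lb_{X\cap H}$ on $X$, by \L ojasiewicz's inequality.
\end{proof}

\begin{thm}\label{thm:locus}
Let $X$ be any projective variety. Every irreducible component of $\Sigma(X)$ of dimension at most $2$ is an irreducible component of $\Exc(X)$.
\end{thm}
\begin{proof}
Let $W$ be such a component. Since $\Exc(X)\subset\Sigma(X)$, it suffices to show that $W\subset\Exc(X)$. Suppose not.

Entire curves are Zariski dense in a curve of geometric genus at most one. The same holds for a surface not of general type. Indeed, by the classification of surfaces, and \cite{mm} for K3 surfaces, such a surface is birational to an abelian surface or is swept out by rational or elliptic curves. So $W$ is a point, or a curve or surface of general type.

Let $A$ be the union of $\Exc(X)$ and the other components of $\Sigma(X)$. Let $P$ be a product of $2-\dim W$ curves of genus two. Then $X\times P$, $W\times P$ and $A\times P$ satisfy the assumptions of \S\ref{SS:setup}. By \ref{prop:remove}, there is $o\in P$ with $W\times\{o\}\not\subset\Sigma(X\times P)$. Restricting to discs in $X\times\{o\}$ gives the Schottky inequality on $X$ modulo a closed set not containing $W$. This contradicts the minimality of $\Sigma(X)$.
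\end{proof}

\begin{cor}\label{cor:bloch}
Suppose that $(S_{Z\cup W})$ holds with $\dim W\leq2$. Then infinito for $Z$, in finito for $Z$, and $(S_Z)$ are equivalent.
\end{cor}
\begin{proof}
Assume infinito. A component of $\Sigma(X)$ not contained in $Z$ lies in $W$. By \ref{thm:locus} it then lies in $\Exc(X)\subset Z$, which is absurd. So $\Sigma(X)\subset Z$. The other implications are \ref{fact:basic}(b).
\end{proof}

\subsection{Kobayashi metric}

By \ref{fact:lift} with $r=1/2$, property $(S_Z)$ gives constants $c,N>0$ such that
\begin{equation}\label{eq:kob}
\Kob_X(x,\xi)\geq c\,\min(1,\dist(x,Z))^N\,|\xi|.
\end{equation}
We now give two sources for the hypothesis of the Main Theorem. For $X$ smooth, say that $\Om_X^1$ is {\it ample modulo $A$} if, for some $m>0$, the bundle $\mathrm{Sym}^m\Om_X^1\otimes\cO(-1)$ is generated off $A$ by its global sections.

\begin{fact}\label{fact:sources}
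(a) If $\Om_X^1$ is ample modulo $A$, then $(S_A)$ holds.

(b) Let $X$ be irreducible, and let $\phi:X\dashrightarrow X'$ be a rational map, generically finite onto its image. If the image is not contained in $\Sigma(X')$, then $\Sigma(X)\neq X$.
\end{fact}
\begin{proof}
(a) For a basis $P_j$ of the sections put $h=(\sum|P_j(f')|^2)^{1/m}$. By \L ojasiewicz's inequality,
$$e^{-C\lb_A(f)}|f'|^2\leq h\leq C|f'|^2.$$
If $h\not\equiv0$, then $\ddc\log h\geq f^*\om/m$. The Ahlfors--Schwarz lemma bounds $h$ on compact sets, so Jensen's formula gives
\begin{equation}\label{eq:sym}
T_f(r)\leq C(r)\Bigl(\lb_A(f(0))+\log^+\frac1{|f'(0)|}\Bigr).
\end{equation}

Suppose that $f(0)\notin A$, and put $\delta=\frac12\min(1,\dist(f(0),A))$. If $|f'|<\delta$ on $\bd(r)$, then $T_f(r)$ is bounded. Otherwise take $z_1$ of least modulus with $|f'(z_1)|\geq\delta$. Then $\dist(f(z_1),A)\geq\delta$. Fix $r'\in(r,1)$, and let $G$ be the Green function of $\bd(r')$. Recentring \eqref{eq:sym} as in \ref{fact:basic}(a) gives $\int G(z_1,\cdot)f^*\om\lesssim\lb_A(f(0))$.

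The region $|z|<|z_1|$ contributes $O(1)$ to $T_f(r)$. On $|z_1|\leq|z|<r$ we have $|z-z_1|\leq2|z|$, and hence $\log(r^2/|z|^2)\lesssim G(z_1,z)$. This proves (a).

(b) On a resolution of the graph of $\phi$, the pull-back of $\cO_{X'}(1)$ is big. So its $k$th multiple, for some $k$, is the pull-back of $\cO_X(1)$ plus an effective divisor $N$. Let $A\subsetneq X$ be a closed set containing the images of $N$ and of the preimage of $\Sigma(X')$, and the locus over which the resolution is not an isomorphism. A disc with centre off $A$ lifts to the resolution. The first main theorem for $N$ and \L ojasiewicz's inequality give
$$T_f(r)\leq kT_{\phi\circ f}(r)+C\lb_A(f(0))\lesssim\lb_A(f(0)).\qedhere$$
\end{proof}

\begin{cor}\label{cor:examples}
Let $X$ be one of the following.

(a) A projective manifold, of any dimension, whose cotangent bundle is ample modulo a closed set of dimension at most $2$.

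(b) An irreducible projective threefold with dominant rational maps to finitely many projective varieties $X_j$, whose product map is generically finite onto its image. Here each $X_j$ is a surface of general type, or has no entire curves, or is smooth with cotangent bundle ample modulo a proper closed subset.

Let $Z$ be the union of the rational curves, the elliptic curves and the surfaces not of general type in $X$. Then $Z$ is Zariski closed, and $Z=\Exc(X)=\Sigma(X)$. In particular, in finito and \eqref{eq:kob} hold for $Z$.
\end{cor}
\begin{proof}
If $X_j$ is a surface of general type, then $\Exc(X_j)\neq X_j$ by the theorem of \cite{ghx} quoted in the introduction. So $\Sigma(X_j)\neq X_j$ by \ref{thm:locus}. Hence \ref{fact:sources} gives $\dim\Sigma(X)\leq2$ in both cases, and $\Sigma(X)=\Exc(X)$ by \ref{thm:locus}.

Each component of $\Exc(X)$ is the Zariski closure of the entire curves it contains. By \cite{ghx} again, it is a rational or elliptic curve or a surface not of general type. So $\Exc(X)\subset Z$. The reverse inclusion was seen in the proof of \ref{thm:locus}.
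\end{proof}

\subsection{The boundary}

Deleting a few points from a surface can destroy its entire curves and leave its large discs intact. This is the mechanism of the classical examples, such as Green's \cite{green}. In \cite{mcq} it is excluded by passing to the canonical model. In higher dimension the canonical model no longer excludes it.

\begin{prop}\label{prop:boundary}
For every $d\geq3$ there is a projective manifold $X$ of dimension $d$ with a smooth divisor $B$ such that $K_X+B$ is ample and $X\bsh B$ has no entire curves, but in finito fails. Indeed there are discs in $X\bsh B$ whose centres converge in $X\bsh B$, while their derivatives at $0$ and their areas on $\bd(1/2)$ tend to infinity.
\end{prop}
\begin{proof}
Blow up a point on a product of two curves of genus two, with chart $(x,y)\mapsto(x,xy)$. Then blow up the points $y=2,3,4$ of the exceptional curve $x=0$. Call the result $S$, and let $B_S$ be the union of the last three exceptional curves. By Picard's theorem, $S\bsh B_S$ has no entire curves. For large $j$, the discs $(x,y)=(e^{-2j},e^{jz})$ in $S\bsh B_S$ have the stated properties.

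Take $L$ very ample on $S$ with $K_S+B_S+L$ ample. Let $\varpi:P=\bp(\cO\oplus L)\to S$, with tautological class $\xi$. This class is free and relatively ample, and it is trivial on the section $S_0$ given by the quotient $\cO$. A general $R\in|10\xi|$ is smooth, transverse to $\varpi^{-1}(B_S)$, and disjoint from $S_0$. The system restricts to the complete linear system on each fibre, and binary forms of degree $10$ with at most seven distinct roots have codimension three. So $R$ meets every fibre in a finite set of at least eight points, at least six of which are simple.

Let $X\to P$ be the cyclic cover of degree $10$ defined by $\xi$ and $R$, and let $B$ be the preimage of $B_S$. Both are smooth. The class $K_X+B$ is the pull-back of the ample class $7\xi+\varpi^*(K_S+B_S+L)$. Each fibre of $X\to S$ is irreducible, and its geometric genus $g$ satisfies $2g-2\geq-20+6\cdot9>0$. So $X\bsh B$ has no entire curves.

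The cover splits over $S_0$, so $X\to S$ has a section. It carries the above discs into $X\bsh B$. This settles $d=3$. For larger $d$, take products with curves of genus two.
\end{proof}

\end{document}
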